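\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thk}{\mathrm{th}}
\newcommand{\pos}{\mathrm{pos}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Prescribed connection thickness]{Spheres with prescribed connection thickness in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brieussel and Gournay found Cayley graphs whose spheres have linear or logarithmic connection thickness, and asked which other behaviours occur. We prove that every non-decreasing function is the connection thickness, exactly and at every radius $n\geq 2$, of a one-ended Cayley graph without dead-ends. We also show that the connection thickness yields a quasi-isometry invariant, and we determine all its values. In particular, some one-ended groups do not have connected spheres for any generating set.
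\end{abstract}
\maketitle

\section{Introduction}

An orange can be peeled in one piece, provided the peel is cut thick enough. The same is true of a ball in the Cayley graph of a one-ended group, but the thickness needed may depend on the radius. This paper is about the way it does.

Let $G$ be a group with a finite generating set $S$. Denote by $S(n,r)$ the subgraph of the Cayley graph induced on the elements of norm between $n$ and $n+r$. Denote by $S(n,r)^\infty$ the part of it from which infinity can be reached without entering the ball of radius $n-1$. Following Brieussel and Gournay \cite{BG}, the \emph{connection thickness} is
\[
\thk_{G,S}(n)=\min\{r\geq 0 \mid S(n,r)^\infty \text{ is connected}\}.
\]
It is finite for all $n$ when $G$ is one-ended. When it is bounded, $(G,S)$ is said to have \emph{connected spheres}. This is the case for all finitely presented one-ended groups, see \cite{BB}, \cite{Tim}, \cite{Gou}. Two unbounded behaviours were found in \cite{BG}.

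\begin{theorem}[{\cite[Theorem 1.3]{BG}}]\label{BGthm}
For ``switch-walk-switch'' generators, a lamplighter group with finite lamps has connection thickness $n+2$ if its base is a line (for $n\geq2$), and $\log_{d-1}(n)+O(1)$ if its base is a regular tree of degree $d\geq 3$.
\end{theorem}

In both cases, annuli that are substantially thinner have exponentially many components. Later work on these groups has concerned their dead-ends \cite{Sil}, and we know of no further computation of an unbounded connection thickness. Brieussel and Gournay ask which functions can occur, and whether $n+2$ can be exceeded \cite[Question 9.6]{BG}. Our main result is the following.

\begin{theorem}\label{main}
Let $f:\Z_{\geq 2}\to\Z_{\geq 0}$ be any non-decreasing function. There is a one-ended group $G$ with a finite generating set $S$ such that:
\begin{enumerate}
\item $\thk_{G,S}(n)=f(n)$ for every $n\geq 2$;
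\item $S(n,r)^\infty$ has at least $2^n$ connected components whenever $n\geq2$ and $r<f(n)$;
\item the Cayley graph has no dead-ends, and its degree is bounded by an absolute constant.
\end{enumerate}
\end{theorem}

No regularity is required of $f$: it may grow arbitrarily slowly or quickly, or alternate between long plateaus and huge jumps. By (3), spheres can fail to be connected in the complete absence of dead-ends. This answers \cite[Question 9.1]{BG}, which only asked for dead-ends of bounded retreat depth.

Connection thickness depends on the generating set: in \cite[\S5]{BG} a single group has both bounded and linear thickness. We show that nothing worse happens. Write $f\preccurlyeq g$ if there are positive integers $C,K$ with $f(n)\leq Kg(Cn)+Kn$ for all $n\geq 2$, and $f\simeq g$ if $f\preccurlyeq g\preccurlyeq f$. Up to this equivalence, the monotonicity in Theorem \ref{main} is no restriction.

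\begin{theorem}\label{class}
The $\simeq$-class of the connection thickness is a quasi-isometry invariant of finitely generated one-ended groups. The classes that occur are exactly those containing a non-decreasing function.
\end{theorem}

We also answer the first half of \cite[Question 9.2]{BG}.

\begin{corollary}\label{never}
For every $\varphi:\Z_{\geq 0}\to\Z_{\geq 0}$ there is a finitely generated one-ended group $G$ such that, for every finite generating set $S$, one has $\thk_{G,S}(n)\geq\varphi(n)$ for all large $n$. In particular, some one-ended groups never have connected spheres.
\end{corollary}

Our groups are free products of a lamplighter group and a free group, each multiplied by $\Z$, in which the $j^{\text{th}}$ lamp $c_j$ is made to commute with a word $w_j$ of the free group. A coset of the finite group $\langle c_1,\dots,c_j\rangle$ fits in the ball of radius $4j$. It separates the annulus until the latter is thick enough to accommodate the next relation $[w_{j+1},c_{j+1}]$, whose length we are free to choose. The main point is that no other place in the sphere needs a larger thickness, up to an additive constant. This is proved by using the lamps as a binary counter. The factors $\Z$ serve to store length, as the infinite lamps and direct factors do in \cite[\S6, \S7.1]{BG}.

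\medskip
{\bf Organisation of the paper.} The groups are defined in \S\ref{sdef}. Their connection thickness is computed up to bounded errors in \S\ref{sspheres}. In \S\ref{sexact} a change of generators removes these errors and gives Theorem \ref{main}. Theorem \ref{class} and Corollary \ref{never} are proved in \S\ref{sqi}. We discuss the relationship with divergence in \S\ref{srel}, and what remains open in \S\ref{squ}.

\section{Definitions and notations}\label{sdef}

\subsection{Spheres and dead-ends}

We write $e$ for the identity, $d$ for the word metric, $|g|=d(e,g)$ for the norm, and $B(n)$, $S(n)$ for the ball and the sphere of radius $n$. Sets of vertices are identified with the subgraphs they induce. A \emph{dead-end} is a vertex with no neighbour of larger norm. A one-ended Cayley graph without dead-ends satisfies $S(n,r)^\infty=S(n,r)$.

\begin{lemma}\label{level}
Let $n\leq \ell\leq n+r$. Every vertex of $S(n,r)^\infty$ is joined inside $S(n,r)^\infty$ to a vertex of norm $\ell$. In particular, if $S(n,r)^\infty$ is connected, then so is $S(n,r')^\infty$ for all $r'\geq r$.
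\end{lemma}

\begin{proof}
As in \cite[\S2.1]{BG}, follow either a geodesic towards $e$ or a path to infinity avoiding $B(n-1)$, and stop on reaching $S(\ell)$.
\end{proof}

\subsection{A lamplighter group}

Let $\Lambda=\Z\wr(\Z_6\times\Z_2)$ be the lamplighter group on a line with two lamps at each site. Let $t$ generate the base $\Z$, and let $y$ and $z$ generate the lamps $\Z_6$ and $\Z_2$ at the origin. Set
\[
Q=\Lambda\times\langle v\rangle,\qquad S_Q=\{t,\,tz,\,y,\,v\}^{\pm1},
\]
where $v$ has infinite order. An element $q\in Q$ consists of a position $\pos(q)\in\Z$, finitely supported configurations $\alpha:\Z\to\Z_6$ and $\beta:\Z\to\Z_2$, and an exponent $k$ of $v$.

The generator $y$ changes $\alpha$ at the current position, while $\beta(i)$ can be changed for free when crossing the edge $\{i-1,i\}$. The usual travelling salesman description of the norm \cite{Par} thus reads
\begin{equation}\label{normQ}
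|q|=|k|+\sum_{i\in\Z}\|\alpha(i)\|+\tau(q).
\end{equation}
Here $\|\cdot\|\in\{0,1,2,3\}$ is the distance to $0$ in $\Z_6$. The term $\tau(q)$ is the least length of a walk from $0$ to $\pos(q)$ that visits every site $i$ with $\alpha(i)\neq0$ and crosses every edge $\{i-1,i\}$ with $\beta(i)\neq 0$. From now on ``lamp'' refers to $\alpha$. The configuration $\beta$ only serves to produce many components.

For $j\geq1$ set $c_j=t^jyt^{-j}$. Right multiplication by $c_j$ adds $1$ to the lamp $j$ steps to the right of the lamplighter. We write
\[
C_j=\langle c_1,\dots,c_j\rangle,\qquad C_\infty=\bigcup_j C_j,\qquad E_j=\langle c_j\rangle,\qquad C_0=E_0=\{e\}.
\]

\subsection{The groups}\label{sgroups}

Fix a non-decreasing sequence $m=(m_j)_{j\geq1}$ of positive integers. Let $F$ be the free group on $a,x$, let $u$ have infinite order, and set
\[
P=F\times\langle u\rangle,\qquad S_P=\{a,x,u\}^{\pm1},\qquad w_j=a^jx^{m_j}a^j.
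\]
We study the group
\[
G_m=(P*Q)\big/\big\langle\!\big\langle\, [w_j,c_j],\ j\geq1\,\big\rangle\!\big\rangle,\qquad S_m=S_P\cup S_Q .
\]
There is a natural homomorphism $G_m\to P\times Q$, written $g\mapsto(g_P,g_Q)$, and $|g|\geq|g_P|+|g_Q|$. Hence $P$ and $Q$ embed isometrically in $G_m$, and
\begin{equation}\label{add}
|pq|=|qp|=|p|+|q|\qquad\text{for } p\in P,\ q\in Q.
\end{equation}
We extend the position to a $1$-Lipschitz map on $G_m$ by $\pos(g)=\pos(g_Q)$.

Let $W$ be the subgroup generated by the $w_j$. For $i\geq1$, let $P_i\subset W$ be the set of values of reduced words in the $w_j$ that begin with $w_i^{\pm1}$. Let $P_0=P\setminus W$.

\begin{lemma}\label{words}
The $w_j$ freely generate $W$, and $|p|\geq 2i+m_i$ for $p\in P_i$, $i\geq1$. For any $p\in P$ and $j\geq1$, at least one of $pw_j$, $pw_j^{-1}$ has larger norm than $p$.
\end{lemma}

\begin{proof}
Consider a reduced word $w_{i_1}^{\epsilon_1}\cdots w_{i_l}^{\epsilon_l}$ and put $s_k=\epsilon_ki_k$. The successive exponents of $a$ are $s_1,\ s_1+s_2,\dots,\ s_{l-1}+s_l,\ s_l$. None vanishes, so no power of $x$ cancels. Those after the first have alternating sum $s_1$, so the norm is at least $i_1+m_{i_1}+i_1$. For the last claim, $w_j$ begins with $a$ and $w_j^{-1}$ with $a^{-1}$, so at most one of them cancels with $p$.
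\end{proof}

\section{The spheres of $G_m$}\label{sspheres}

In this section $G=G_m$ is endowed with $S_m$. Our aim is the following estimate, which combines Lemma \ref{store} with Propositions \ref{lower} and \ref{upper}.

\begin{theorem}\label{approx}
The Cayley graph of $(G_m,S_m)$ is one-ended and has no dead-ends. For $n\geq1$ and $J=\lceil n/4\rceil$:
\begin{enumerate}
\item if $r\leq m_J+1$, then $S(n,r)$ has at least $2^{(n-1)/4}$ components and is not connected;
\item if $r\geq m_{J+1}+16$, then $S(n,r)$ is connected.
\end{enumerate}
\end{theorem}

One-endedness follows from (2), since every vertex outside $B(n-1)$ descends to $S(n)$ along a geodesic.

\subsection{Description of elements and their length}

We use the Bass--Serre trees of amalgams and HNN extensions \cite{Ser}. The set $QP\subset G$ is the disjoint union of the cosets $qP$, $q\in Q$. The first lemma describes how the rest of the graph is attached to it.

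\begin{lemma}\label{attach}
\begin{enumerate}
\item An edge with both ends in $QP$ lies in $Q$ or in a single coset $qP$.
\item To each component $D$ of $G\setminus QP$ one can associate an index $i\geq0$ and a coset $qE_i\subset Q$ such that every vertex of $QP$ adjacent to $D$ belongs to $qE_iP_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=N\rtimes P$, where $N$ is the kernel of $g\mapsto g_P$. The kernel of $P*Q\to P$ is the free product of the groups $Q_p=pQp^{-1}$, $p\in P$. So $N$ is obtained from this free product by identifying the copies of $c_j$ in $Q_p$ and $Q_{pw_j}$, for all $p$ and $j$. By Lemma \ref{words}, the edges $\{p,pw_j\}$ form a forest on $P$.

Group the factors according to the partition $P\setminus\{e\}=\bigsqcup_{i\geq0}P_i$. This presents $N$ as the amalgam of a star of groups, with centre $Q$, leaves $N_i=\langle Q_p\mid p\in P_i\rangle$ and edge groups $E_i=Q\cap N_i$. Let $\mathcal T$ be its Bass--Serre tree. The vertices of $\mathcal T$ are the cosets $\nu Q$ and $\nu N_i$ for $\nu\in N$, and the edge $(i,\nu E_i)$ joins $\nu Q$ to $\nu N_i$.

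Let $g=\nu p$ with $\nu\in N$ and $p\in P$. Then $g\in QP$ if and only if $\nu\in Q$. If $g\notin QP$, call \emph{direction} of $g$ the first edge of the geodesic of $\mathcal T$ from $Q$ to $\nu Q$. Consider a neighbour $gs=\nu'p'$ of $g$, with $s\in S_m$.

If $s\in S_P$ or $p=e$, then $\nu'Q=\nu Q$. Otherwise $s\in S_Q$ and $p'=p\in P_i$ for some $i$, and $\nu'=\nu\cdot psp^{-1}$ with $psp^{-1}\in N_i$. This element is not in $Q$: if it were, it would lie in $E_i$ and be equal to its image $s$ in $Q$, whereas $E_i\cap S_Q=\emptyset$. So $\nu Q$ and $\nu'Q$ are distinct neighbours of $\nu N_i$ in $\mathcal T$.

This proves (1). It also shows that adjacent vertices of $G\setminus QP$ have the same direction, so that the direction is constant on $D$. Finally, if $g\in QP$ and $gs\in D$, we are in the second case with $\nu\in Q$, and the direction of $D$ is $(i,\nu E_i)$. This proves (2).
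\end{proof}

It follows that, on any coset of $Q$, the norm is governed by a few sources which differ at a single lamp.

\begin{lemma}\label{gate}
Every coset $gQ$ contains a coset $\sigma_0E_i$ with the following property: for each $h\in gQ$ there is $\sigma\in\sigma_0E_i$ with $|h|=|\sigma|+|\sigma^{-1}h|$.
\end{lemma}

\begin{proof}
Translate by $g^{-1}$. We need a coset of some $E_i$ in $Q$ through which one can pass geodesically from $g^{-1}$ to any $q'\in Q$. By \eqref{add}, one can pass through $q$ on a geodesic from $qp\in QP$ to $q'$. If $g^{-1}=qp\in QP$, take the coset $qE_0$. Otherwise, take the coset associated by Lemma \ref{attach} to the component of $g^{-1}$, and apply this remark to the first vertex in $QP$ of a geodesic from $g^{-1}$ to $q'$.
\end{proof}

\begin{lemma}\label{store}
Every coset of $P$ has a representative $g$ such that $|g\xi u^k|=|g\xi|+|k|$ for all $\xi\in F$, $k\in\Z$. Every coset of $Q$ has a representative $g$ such that $|g\xi v^k|=|g\xi|+|k|$ for all $\xi\in\Lambda$, $k\in\Z$. In particular there are no dead-ends.
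\end{lemma}

\begin{proof}
The group $G$ is an HNN extension of the group $G'$ defined without $u$, where the stable letter $u$ centralises $F$. In its Bass--Serre tree, the vertices $gu^kG'$, $k\in\Z$, form a line. Multiplying $g$ by a power of $u$, we may assume that $gG'$ is the vertex of this line closest to $G'$.

For $k\geq1$, a geodesic from $e$ to $g\xi u^k$ then uses an edge from $g\xi'u^{k-1}$ to $g\xi'u^k$, for some $\xi'\in F$. Therefore
\[
|g\xi u^k|=|g\xi'u^{k-1}|+1+|\xi'^{-1}\xi|\geq|g\xi u^{k-1}|+1,
\]
and the reverse inequality is obvious. Negative $k$ are symmetric. The same proof applies to the stable letter $v$, which centralises $\Lambda$.
\end{proof}

\subsection{Non-connectedness of spheres}

\begin{proposition}\label{lower}
Let $n\geq1$ and $r\leq m_{\lceil n/4\rceil}+1$. Then $S(n,r)$ has more than $2^{(n-1)/4}$ components.
\end{proposition}

\begin{proof}
Set $j=\lceil n/4\rceil-1=\lfloor(n-1)/4\rfloor$ and $\ell=n-1-3j$, so that $\ell\geq(n-1)/4\geq j$. Let $o$ be one of the $2^\ell$ products of $\ell$ factors equal to $t^{-1}$ or $(tz)^{-1}$. These products have distinct configurations $\beta$, so the cosets $oC_j$ are disjoint.

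An element of $oC_j$ has position $-\ell$, and its lit lamps lie in $[-\ell+1,-\ell+j]$, on the way from $0$ to $-\ell$. By \eqref{normQ},
\[
oC_j\subset B(\ell+3j)=B(n-1).
\]
By \eqref{add}, the element $ou^{n-\ell}$ has norm $n$. We claim that its component in $S(n,r)$ meets $QP$ only inside $oC_jP$. The proposition follows, since the elements $ou^{n-\ell}$ and $v^n$ then lie in $2^\ell+1$ distinct components.

Let $qp$ and $q'p'$ be two consecutive visits to $QP$ of a path in $S(n,r)$, with $q\in oC_j$. It suffices to show that $q'\in oC_j$. Since $q\in B(n-1)$, we have $p\neq e$. If the two visits are joined by a single edge of the path, then $q'=q$ by Lemma \ref{attach}(1).

Otherwise the path runs between them in a component $D$ of $G\setminus QP$, and the coset associated to $D$ is $qE_i\ni q'$ for some $i$. Suppose that $q'\notin oC_j$. Then $i>j$, and $q'$ differs from $q$ at the lamp of site $i-\ell$. Projecting this part of the path to $Q$, we see that it has a vertex $h$ with $\pos(h)=i-\ell$. Both its ends have position $-\ell$, so $h\in D$.

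Let $q''p''$ be the last vertex in $QP$ of a geodesic from $e$ to $h$. By Lemma \ref{attach}(2), $q''\in qE_i$ and $p''\in P_i$. In particular $q''p''$ has position $-\ell$. By \eqref{add} and Lemma \ref{words},
\[
|h|=|q''|+|p''|+d(q''p'',h)\geq\ell+(2i+m_i)+i\geq n+2+m_{j+1}>n+r.
\]
This contradicts $h\in S(n,r)$.
\end{proof}

\subsection{Connection thickness}

Fix $n,r\geq1$ and write $B=B(n+r)$. For $g\in B$, let $K_P(g)$ be the component of $g$ in $gP\cap B$, and let $K_Q(g)$ be its component in $gQ\cap B$.

\begin{lemma}\label{sheets}
The sets $K_P(g)\cap S(n,r)$ and $K_Q(g)\cap S(n,r)$ are non-empty and connected.
\end{lemma}

\begin{proof}
By Lemma \ref{store}, we may identify $gP$ with $F\times\Z$ so that the norm of $(\xi,k)$ is $\theta(\xi)+|k|$, with $\theta$ a $1$-Lipschitz function. Then
\[
K_P(g)=\{(\xi,k)\mid \xi\in X,\ \theta(\xi)+|k|\leq n+r\},
\]
where $X$ is a component of $\{\theta\leq n+r\}$. As $X$ is finite and $F$ is infinite, there is $\xi_0\in X$ with $\theta(\xi_0)=n+r$.

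For $\xi\in X$, the integers $k\geq0$ with $(\xi,k)\in S(n,r)$ form a non-empty interval. If $\xi,\xi'\in X$ are adjacent and $\theta(\xi)\leq\theta(\xi')$, then both intervals contain $\max(0,n-\theta(\xi))$, because $r\geq1$. So the part $k\geq0$ of $K_P(g)\cap S(n,r)$ is connected. So is the part $k\leq0$, and both contain $(\xi_0,0)$. The proof for $Q$ is identical.
\end{proof}

Denote by $U(g)$ and $V(g)$ the components of $S(n,r)$ containing these two sets. The map $U$ is constant along the $S_P$-edges of $B$, and $V$ is constant along its $S_Q$-edges. Call $g\in B$ \emph{good} if $U(g)=V(g)$, and \emph{bad} otherwise. If $g\in S(n,r)$, then both $U(g)$ and $V(g)$ are the component of $g$. So bad elements lie in $B(n-1)$. As $B$ is connected, $S(n,r)$ is connected as soon as all elements of $B$ are good.

\begin{proposition}\label{upper}
If $r\geq m_{\lceil n/4\rceil+1}+16$, then $S(n,r)$ is connected.
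\end{proposition}

\begin{proof}
Suppose that there are bad elements, and choose one, $g$, for which $|g_P|$ is maximal. Let $\sigma_0E_i\subset gQ$ be given by Lemma \ref{gate}, and let $\zeta=\pos(\sigma_0^{-1}g)$. For $h\in gC_\infty$ and $k\geq1$, let $\delta_h(k)\in\Z_6$ be the lamp of $\sigma_0^{-1}h\in Q$ at site $\zeta+k$. We read these lamps as a binary number:
\[
\kappa(h)=\sum_{k\,:\,\delta_h(k)=3}2^k .
\]
All elements of $gC_\infty$ have the same image in $P$, and finitely many of them are bad. So we may also assume that $g$ maximises $\kappa$ among the bad elements of $gC_\infty$.

Let $j\geq 1$ be minimal with $\delta_g(j)\neq3$. We increment the counter. Set $g_0=g$, then $g_k=g_{k-1}c_k^3$ for $1\leq k<j$, and finally $g_j=g_{j-1}c_j^s$, where $s$ is chosen so that $\delta_{g_j}(j)=3$. Then $\kappa(g_j)=\kappa(g)+2$. We will reach a contradiction by showing that $g_j$ is bad.

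\smallskip
{\it Step 1: the carry is short.} Choose $\sigma\in\sigma_0E_i$ with $|g|=|\sigma|+|\sigma^{-1}g|$. The elements $\sigma^{-1}g$ and $\sigma_0^{-1}g$ differ at most at the lamp of site $i$. So in $\sigma^{-1}g$, the lamps at $\zeta+1,\dots,\zeta+j-1$ are in state $3$, with at most one exception.

It follows that a walk realising $\tau(\sigma^{-1}g)$, which ends at $\zeta$, visits a site at least equal to $\zeta+j-2$. (This is trivial if $j\leq2$.) By \eqref{normQ},
\[
n-1\geq|\sigma^{-1}g|\geq3(j-2)+(j-2).
\]
Hence $j\leq\lfloor (n-1)/4\rfloor+2=\lceil n/4\rceil+1$, and so $r\geq m_k+16$ for all $k\leq j$.

\smallskip
{\it Step 2: the carry releases length.} After adding a detour of length at most $4$, the walk above visits all of $\zeta+1,\dots,\zeta+j$. So $\tau(\sigma^{-1}g_k)\leq\tau(\sigma^{-1}g)+4$ for all $k\leq j$.

Now consider the sum of the lamp costs in \eqref{normQ} for $\sigma^{-1}g_k$. Passing from $g_{k-1}$ to $g_k$ lowers it by $3$, except possibly at the exceptional lamp and at $k=j$, where it rises by at most $3$. Since $|g_k|\leq|\sigma|+|\sigma^{-1}g_k|$, we get
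\[
|g_k|\leq|g|-3k+10\quad(0\leq k<j),\qquad |g_j|\leq|g|-3j+16 .
\]
As $|g|\leq n-1$, this gives
\begin{equation}\label{release}
\max\big(|g_{k-1}|,|g_k|\big)\leq n-3k+15\qquad(1\leq k\leq j).
\end{equation}

\smallskip
{\it Step 3: the released length pays for a relation.} Fix $1\leq k\leq j$. By Lemma \ref{words}, choose $w=w_k^{\pm1}$ with $|g_Pw|>|g_P|$. Since $w$ commutes with $c_k$, there is a closed path with four sides
\[
g_{k-1}\longrightarrow g_{k-1}w\longrightarrow g_kw\longrightarrow g_k\longrightarrow g_{k-1}.
\]
The first and third sides consist of $2k+m_k$ edges labelled in $S_P$. The other two spell a power of $c_k$, with at most $2k+3$ edges labelled in $S_Q$. Every vertex of this path is therefore within distance $(2k+m_k)+(k+1)$ of $g_{k-1}$ or $g_k$. By \eqref{release}, its norm is at most $n+m_k+16\leq n+r$. So the whole path lies in $B$.

The corners $g_{k-1}w$ and $g_kw$ are good, by maximality of $|g_P|$. Going along the first three sides,
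\[
U(g_{k-1})=U(g_{k-1}w)=V(g_{k-1}w)=V(g_kw)=U(g_kw)=U(g_k).
\]
The fourth side gives $V(g_{k-1})=V(g_k)$. As this holds for all $k\leq j$, we obtain $U(g_j)=U(g)\neq V(g)=V(g_j)$. Thus $g_j$ is bad, a contradiction.
\end{proof}

\section{Changing the generating set}

\subsection{Exact values}\label{sexact}

Theorem \ref{approx} has bounded errors in both the radius and the thickness. Both disappear when a ball is taken as generating set.

\begin{lemma}\label{round}
Assume that $(G,S)$ has no dead-ends, and let $\bar S=B(15)\setminus\{e\}$. Then $(G,\bar S)$ has no dead-ends. For $n\geq2$ and $r\geq0$, its annulus $\bar S(n,r)$ has as many components as the annulus $S(15n-21,\,15r+28)$ of $(G,S)$.
\end{lemma}

\begin{proof}
The norm for $\bar S$ is $\lceil|g|/15\rceil$. From any vertex, $|g|$ can be raised by $15$ in $15$ steps, so there are no dead-ends. The two annuli are
\begin{align*}
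\bar A&=\{g\mid 15n-14\leq|g|\leq15(n+r)\},\\
A&=\{g\mid 15n-21\leq|g|\leq15(n+r)+7\}.
\end{align*}
An $\bar S$-edge of $\bar A$ can be replaced by an $S$-path that stays within distance $7$ of its two ends, hence in $A$. So the inclusion $\bar A\subset A$ induces a map on components.

Each $g\in A$ is joined inside $A$ to some $\pi(g)\in\bar A$ by at most $7$ steps along which the norm is monotone, with $\pi(g)=g$ on $\bar A$. So the map on components is onto. If $g,h\in A$ are $S$-adjacent, then $d(\pi(g),\pi(h))\leq15$. So $\pi$ turns $S$-paths in $A$ into $\bar S$-paths in $\bar A$, and the map is one-to-one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\geq2$ let $J_n=\lceil(15n-21)/4\rceil$. Then $J_2=3$ and $J_{n+1}\geq J_n+3$. Define a non-decreasing sequence by
\[
m_j=15f(n)+12\quad\text{for } J_n\leq j<J_{n+1},\qquad m_1=m_2=m_3 .
\]
In particular $m_{J_n}=m_{J_n+1}=15f(n)+12$. Apply Theorem \ref{approx} to the annulus of $(G_m,S_m)$ with radius $15n-21$ and thickness $15r+28$.

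If $r\geq f(n)$, then $15r+28\geq m_{J_n+1}+16$, and this annulus is connected. If $r<f(n)$, then $15r+28\leq m_{J_n}+1$, and it has at least $2^{(15n-22)/4}\geq2^n$ components.

By Lemma \ref{round}, the same holds for $\bar S(n,r)$. This annulus equals $\bar S(n,r)^\infty$, because $(G_m,\bar S)$ is one-ended and has no dead-ends. Finally $|S_m|=14$, so $|\bar S|\leq15^{15}$.
\end{proof}

\subsection{Quasi-isometries}\label{sqi}

For a one-ended Cayley graph $X$, write $R_X(n)=n+\thk_X(n)$.

\begin{proposition}\label{qi}
Let $X$ and $Y$ be quasi-isometric one-ended Cayley graphs. There is an integer $C$ such that $R_Y(n)\leq C\,R_X(k)$ for all $n\geq1$ and all $k\geq Cn$.
\end{proposition}

\begin{proof}
We first recall an observation from \cite{Gia}, \cite{FGO}: a vertex $g$ with $|g|\geq2k$ lies in the infinite component of the complement of $B(k-1)$. Indeed, if both halves of a bi-infinite geodesic through $g$ met $B(k-1)$, this ball would have diameter at least $2k+2$.

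There are an integer $\lambda\geq1$ and $\lambda$-Lipschitz maps $\phi:X\to Y$, $\psi:Y\to X$ on vertices, preserving $e$, such that $\phi\psi$ and $\psi\phi$ move points by at most $\lambda$. Then $|\phi(g)|\geq|g|/\lambda-1$, and likewise for $\psi$. Let $C=4\lambda^3$ and $k\geq Cn$. Set $\ell=\lambda(2k+1)$ and $M=3\lambda^2R_X(k)$.

Let $h,h'\in Y$ have norm $\ell$. Their images under $\psi$ have norms between $2k$ and $\lambda\ell\leq M$, so they belong to $S(k,M-k)^\infty$. This set is connected by Lemma \ref{level}, since $M\geq R_X(k)$. Join the two images inside it, apply $\phi$, and fill the gaps with geodesics of length at most $\lambda$. This gives a path from $h$ to $h'$ on which the norm stays between
\[
k/\lambda-1-\lambda\geq n\qquad\text{and}\qquad\lambda M+\lambda\leq C\,R_X(k).
\]
By Lemma \ref{level}, $S(n,r)^\infty$ is connected in $Y$ for $n+r=C\,R_X(k)$.
\end{proof}

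\begin{proof}[Proof of Theorem \ref{class}]
Taking $k=Cn$ in Proposition \ref{qi} gives $\thk_Y\preccurlyeq\thk_X$, and invariance follows by symmetry. Taking $Y=X$ gives
\[
\max_{1\leq i\leq n}\thk_X(i)\leq C\,\thk_X(Cn)+C^2n ,
\]
so $\thk_X$ is equivalent to a non-decreasing function. Conversely, every non-decreasing function occurs by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{never}]
Let $Y$ be the Cayley graph given by Theorem \ref{main} for
\[
f(n)=n\Big(n^2+\max_{k\leq n^2}\varphi(k)\Big).
\]
Let $X$ be any Cayley graph of the same group, and let $C$ be given by Proposition \ref{qi}. For large $k$, the integer $n=\lfloor k/C\rfloor$ satisfies $n\geq C$ and $n^2\geq k$. Hence $R_X(k)\geq f(n)/C\geq k+\varphi(k)$.
\end{proof}

\section{Remarks on related works}\label{srel}

Connection thickness is related to divergence, which measures the length of detours around a ball rather than how far out they go. Extensions by stable letters centralising a subgroup, such as our $u$ and $v$, are also used to prescribe divergence, see for instance \cite{BT}.

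If a Cayley graph has linear divergence in the sense of \cite{DMS}, there are $\delta\in(0,1)$ and $\gamma,K\geq0$ such that any two points of $S(k)$ are joined by a path of length at most $Kk$ avoiding the ball of radius $\delta k-\gamma$. Taking $k=\lceil(n+\gamma)/\delta\rceil$ and using Lemma \ref{level}, we get $\thk_{G,S}(n)=O(n)$.

Divergence is linear for one-ended groups satisfying a law \cite{DS}, \cite{DMS}, and for wreath products with infinite base and non-trivial lamps \cite{Iss}. So the linear growth in Theorem \ref{BGthm} is the fastest possible among one-ended solvable groups and among lamplighter groups. Neither class could have given the full range of Theorem \ref{main}.

\section{Questions}\label{squ}

Theorem \ref{class} is a complete classification, but it does not see sublinear terms. Theorem \ref{main} is exact, but only covers non-decreasing functions. We do not know which other functions occur exactly. Without dead-ends one must have $\thk_{G,S}(n+1)\geq\thk_{G,S}(n)-1$, since every vertex of $S(n)$ then has a neighbour in $S(n+1)$.

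\begin{question}
Is there a one-ended Cayley graph whose connection thickness is unbounded but does not tend to infinity?
\end{question}

The groups $G_m$ contain free subgroups. In view of \S\ref{srel}, one may ask the following.

\begin{question}
Is every non-decreasing function $f(n)=O(n)$ the connection thickness of a solvable group?
\end{question}

Our methods say nothing about the second half of \cite[Question 9.2]{BG}, on retreat depth, or about the conjecture in \cite[\S9]{BG} that $\Z^2\wr\Z_2$ has connected spheres.

\end{document}
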